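# The energy-critical NLS with inverse-square potential in the full Hardy range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness and scattering for the defocusing energy-critical nonlinear Schrödinger equation with potential $a|x|^{-2}$, for every $d\ge3$, every $a>-(d-2)^2/4$ and all data in $\dot H^1$. For $d=3$ this removes the restriction $a>-\frac14+\frac1{25}$ of Killip, Miao, Visan, Zhang and Zheng. The proof allows a factor $|x|^{-b}$, $0\le b<2$, in the nonlinearity, and also treats the focusing equation below the ground state. The main tool is a Strichartz estimate in which half a time derivative replaces the spatial derivative.

## 1. Introduction

We study
$$i\partial_tu=Lu+F(u),\qquad L=-\Delta+\frac a{|x|^2},\qquad F(u)=\mu|x|^{-b}|u|^\alpha u,\qquad \alpha=\frac{4-2b}{d-2}, \tag{1.1}$$
on $\mathbb R\times\mathbb R^d$. Here $L$ is the Friedrichs extension, and throughout
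$$d\ge3,\qquad a>-\tfrac{(d-2)^2}4,\qquad 0\le b<2,\qquad \mu=\pm1 .$$
The principal case is $b=0$. Let $H$ be $\dot H^1(\mathbb R^d)$ with the norm $\|f\|_H=\|L^{1/2}f\|_2$, which is equivalent to $\|\nabla f\|_2$ by Hardy's inequality. The energy is
$$E(f)=\tfrac12\|f\|_H^2+\tfrac{\mu}{\alpha+2}P(f),\qquad P(f)=\int|x|^{-b}|f|^{\alpha+2}dx .$$
Both (1.1) and $E$ are invariant under $u\mapsto\lambda^{(d-2)/2}u(\lambda^2t,\lambda x)$.

A *solution* on an interval $I$ is a function $u\in C(I;H)$ satisfying (1.1) in distributions. It *scatters* if $e^{itL}u(t)$ converges in $H$ as $t\to\pm\infty$.

### Previous results

* **$a=b=0$.** The defocusing problem was solved by Bourgain [3] for radial data, and in general by Colliander–Keel–Staffilani–Takaoka–Tao [4], Ryckman–Visan [25] and Visan [27]. Focusing scattering below the ground state is due to Kenig–Merle [11] (radial, $3\le d\le5$), Killip–Visan [13] ($d\ge5$) and Dodson [6] ($d=4$). The nonradial case $d=3$ is treated in a recent preprint of Su–Zhao [26].
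* **$a\neq0$, $b=0$.** Killip–Miao–Visan–Zhang–Zheng [12] proved defocusing scattering for $d=3$ and $a>-\frac14+\frac1{25}$. They describe this restriction as "the limit of what can be done within the confines of the usual Strichartz methodology", and need it already for local existence. Yang [29, 30] and Yang–Zhang [31] treated $4\le d\le6$ and the focusing equation, for
$$a>-\tfrac{(d-2)^2}4+\big(\tfrac{d-2}{d+2}\big)^2. \tag{1.2}$$
See [15] for a current account, which also records a radial result of Hamano–Ikeda for $a>0$ in all dimensions.
* **$b>0$.** For $a=0$, after work of Guzmán–Murphy [8] and others, Park [23] and Yang–Zhang–Liu [28] obtained scattering for $0<b<\min\{2,d/2\}$. For $a\ne0$ see, for example, [9], where both $a$ and $b$ are restricted.

### New results

Put $\sigma=\max\big\{0,\frac{d-2}2-(\frac{(d-2)^2}4+a)^{1/2}\big\}$, so that $\sigma<\frac{d-2}2$. Fix $p,m\in(2,\infty)$ with
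$$\frac2p+\frac dm=\frac{d-2}2,\qquad p>2(\alpha+1),\qquad \sigma m<d. \tag{1.3}$$
Every sufficiently large $p$ is allowed. Write $X(I)=L^p(I;L^m(\mathbb R^d))$.

**Theorem 1.** *Let $\mu=1$. For every $u_0\in\dot H^1$ there is a unique solution $u\in C(\mathbb R;\dot H^1)$ with $u(0)=u_0$. It conserves energy, scatters, and satisfies $\|u\|_{X(\mathbb R)}\le C(E(u_0))$. The map $u_0\mapsto u$ is continuous into $C([-T,T];\dot H^1)$ for every $T$.*

For $\mu=-1$, let $C_*$ be the best constant in $P(f)\le C_*\|f\|_H^{\alpha+2}$, and set
$$K_*=C_*^{-2/\alpha},\qquad E_*=\tfrac{\alpha}{2(\alpha+2)}K_* .$$

**Theorem 2.** *Let $\mu=-1$, $E(u_0)<E_*$ and $\|u_0\|_H^2<K_*$. The conclusions of Theorem 1 hold if $b>0$, or $d\ge4$, or $u_0$ is radial. In the remaining case ($d=3$, $b=0$, nonradial data) they hold for every $a>-\frac14$ provided they hold for $a=0$.*

The proviso in the last sentence is the subject of [26]; nothing else here depends on that preprint. When $C_*$ is attained, a multiple of an optimizer is a stationary solution with energy $E_*$ and squared norm $K_*$, so the threshold is sharp.

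Theorem 1 covers every $a$ for which the quadratic form of $L$ is coercive on $\dot H^1$. The new cases include:

1. $-\frac14<a\le-\frac14+\frac1{25}$ for the three-dimensional quintic equation, and the gap left by (1.2) for $d=4,5,6$;
2. nonradial data with $a\ne0$ in dimensions $d\ge7$;
3. $d=3$ and $\frac32\le b<2$, even when $a=0$.

The usual scattering norm cannot be used. For $a<0$,
$$e^{-itL}\big(|x|^{-\sigma}e^{-|x|^2/4}\big)=(1+it)^{\sigma-d/2}|x|^{-\sigma}e^{-|x|^2/(4+4it)} .$$
When $d=3$ and $a\le-\frac14+\frac1{25}$, this finite-energy linear solution is not locally in $L^{10}_{t,x}$.

### Method

Liu and Zhang [16] handled a singular coefficient in the subcritical biharmonic NLS by replacing space derivatives with fractional time differences. They placed the terms where the difference falls on the nonlinearity and on the time cutoff in different dual Strichartz spaces. The use of time derivatives goes back to Kato [10], Pecher [24] and Nakamura–Wada [22].

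We prove a scale-invariant estimate of this kind for $L$ (Proposition 3.1). Time differences commute with $L$ and with $|x|^{-b}$. Hence we never compare $\nabla$ with $L^{1/2}$ outside $L^2$, which is the source of (1.2). Time increments were also used recently by Liu [15] to prove long-time estimates for the mass-critical equation with this potential.

For large data we follow the compactness and rigidity scheme of [11]. We do not prove a stability theorem. Instead we combine concentration on time intervals, as in [3], with weak limits and orthogonality of frames, as in [1]. Limits that escape to spatial infinity are compared with the free equation, as in [12, 20].

## 2. Preliminaries

Constants may depend on $d,a,b,p$. The letter $h$ always ranges over $2^{\mathbb Z}$. Write $\Omega=\mathbb R^d\setminus\{0\}$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. Note that $m>2^*$, and that $C_c^\infty(\Omega)$ is dense in $H$.

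Let $\mathcal L^r$ be the Lorentz space $L^{r,2}(\mathbb R^d)$, equipped with a Banach norm. Then $H\subset\mathcal L^{2^*}$ and $\mathcal L^{2_*}\subset\dot H^{-1}$. Functions of $L$ act on $H$ through the unitary map $L^{1/2}:H\to L^2$. The symbol $\langle\cdot,\cdot\rangle$ denotes the $L^2$ pairing.

**Strichartz estimates.** Put $Z=L^2_t\mathcal L^{2^*}$ and $S=L^\infty_tL^2_x\cap Z$. The $S$ norm controls $L^q_t\mathcal L^r$ for every *admissible* pair, meaning $\frac2q+\frac dr=\frac d2$ with $2\le q\le\infty$. For $(\theta_0,\theta_1,\theta_2)=(0,\frac\alpha p,\frac{\alpha+1}p)$ define
$$N_j=L^{\ell_j}_t\mathcal L^{k_j},\qquad \frac1{\ell_j}=\frac12+\theta_j,\qquad \frac d{k_j}=\frac{d+2}2-2\theta_j .$$
Since $\theta_j<\frac12$, each dual $N_j^*$ is an admissible space with finite time exponent. By Bouclet–Mizutani [2], the Duhamel solution of $i\partial_tu=Lu+G$ satisfies
$$\|u\|_{S}\lesssim\|u(t_0)\|_2+\|G\|_{N_0+N_1+N_2+L^1_tL^2_x}. \tag{2.1}$$

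**Nonlinear estimates.** Set $\rho=p/(\alpha+1)>2$ and fix $\gamma\in(\rho,p)$. We have $|x|^{-b}\in L^{d/b,\infty}$ and $|F(u)-F(v)|\lesssim|x|^{-b}(|u|+|v|)^\alpha|u-v|$. Hölder's inequality in Lorentz spaces therefore gives
$$\|F(u)-F(v)\|_{N_1}\lesssim(\|u\|_X+\|v\|_X)^\alpha\|u-v\|_Z, \tag{2.2}$$
$$\|F(u)-F(v)\|_{L^{\rho,2}_t\mathcal L^{k_2}}\lesssim(\|u\|_X+\|v\|_X)^\alpha\|u-v\|_{L^{p,2}_t\mathcal L^m}, \tag{2.3}$$
$$\big\||x|^{-b}|f|^\alpha g\big\|_{\mathcal L^{2_*}}\lesssim\|f\|_H^\alpha\|g\|_{\mathcal L^{2^*}}. \tag{2.4}$$

Suppose $u$ satisfies (1.1) in distributions and $\|u\|_{L^\infty_tH}\le M$. By (2.4), $\partial_tu$ is bounded in $\dot H^{-1}$. Interpolating between $\dot H^1$ and $\dot H^{-1}$ gives
$$\|u(t)-u(t')\|_2\lesssim_M|t-t'|^{1/2}. \tag{2.5}$$
Semigroup theory in $H^{-1}$, applied to $u-u(t_0)$, shows that $u$ satisfies Duhamel's formula.

**Heat kernel.** By [14, 21], as recalled in [12, Theorem 2.1],
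$$0\le e^{-sL}(x,y)\lesssim\Big(1+\frac{\sqrt s}{|x|}\Big)^\sigma\Big(1+\frac{\sqrt s}{|y|}\Big)^\sigma s^{-d/2}e^{-c|x-y|^2/s}.$$
Let $C_j=j+[0,1]^d$ for $j\in\mathbb Z^d$. If $\sigma r'<d$, $\sigma\tilde r<d$ and $1\le s\le2$, Hölder's inequality gives
$$\|e^{-sL}f\|_{L^{\tilde r}(C_j)}\lesssim\sum_{j'}e^{-c|j-j'|^2}\|f\|_{L^r(C_{j'})}. \tag{2.6}$$
Young's inequality on $\mathbb Z^d$, real interpolation and scaling then yield
$$\|e^{-sL}\|_{\mathcal L^r\to\mathcal L^{\tilde r}}\lesssim s^{-\frac d2(\frac1r-\frac1{\tilde r})},\qquad 2_*\le r\le\tilde r\le m,\quad s>0. \tag{2.7}$$

Define
$$Q_h=e^{-hL}-e^{-2hL}=hLR_h,\qquad R_h=\frac1h\int_h^{2h}e^{-sL}ds .$$
Both operators obey (2.7) with $s=h$. By the spectral theorem, $f=\sum_hQ_hf$ in $H$, and
$$\|f\|_H^2\sim\sum_hh^{-1}\|Q_hf\|_2^2\sim\sum_hh^{-1}\|\min(1,hL)f\|_2^2. \tag{2.8}$$

**Lemma 2.1.** *The following hold for functions on $\mathbb R$.*

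*(i) Let $\mathcal M_hg(t)=\big(h^{-1}\int_{t-h}^t|g|^{\ell_2}\big)^{1/\ell_2}$. For $\rho<q\le\infty$,*
$$\big\|h^{1/\rho-1/q}\|\mathcal M_hg\|_q\big\|_{\ell^2_h}\lesssim\|g\|_{L^{\rho,2}}.$$

*(ii) For $1\le p_0<p<p_1\le\infty$ and $\nu\in\{2,p\}$,*
$$\Big\|\sum_hg_h\Big\|_{L^{p,\nu}}\lesssim\Big\|\max_{i=0,1}h^{1/p-1/p_i}\|g_h\|_{p_i}\Big\|_{\ell^\nu_h}.$$

*Proof.* (i) Put $\kappa=1/\ell_2-1/q$. If $g=g_0+g_1$, Young's inequality gives $\|\mathcal M_hg\|_q\le h^{-\kappa}\|g_0\|_{\ell_2}+\|g_1\|_q$. Thus $\|\mathcal M_hg\|_q\le h^{-\kappa}K(h^\kappa,g;L^{\ell_2},L^q)$, where $K$ is Peetre's functional. Define $\vartheta\in(0,1)$ by $1/\rho=1/\ell_2-\vartheta\kappa$. The left side of (i) is then bounded by the discrete $K$-method norm of $(L^{\ell_2},L^q)_{\vartheta,2}=L^{\rho,2}$.

(ii) This is the discrete $J$-method description of $L^{p,\nu}$ as a real interpolation space between $L^{p_0}$ and $L^{p_1}$, with parameter $h^{1/p_0-1/p_1}$. ∎

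## 3. A Strichartz estimate with half a time derivative

Write
$$\delta_su(t)=u(t)-u(t-s),\qquad A_hu(t)=\frac1h\int_0^hu(t-s)\,ds .$$
For a space-time norm $B$ and an interval $I$, let
$$\omega_B(u,h)=\sup_{0<s\le h}\|\delta_su\|_{B(I\cap(I+s))},\qquad [u]_{B(I)}=\Big(\sum_hh^{-1}\omega_B(u,h)^2\Big)^{1/2}.$$
Our solution and source norms are
$$\|u\|_{W(I)}=\|u\|_{L^{p,2}(I;\mathcal L^m)}+[u]_{Z(I)},\qquad \|G\|_{Y(I)}=\|G\|_{L^{\rho,2}(I;\mathcal L^{k_2})}+[G]_{N_1(I)}.$$
The $W$ norm controls the $X$ norm and is lower semicontinuous under a.e. convergence. It is invariant under translations, and under scaling when $\lambda^2\in2^{\mathbb Z}$.

Applying (2.2) with $v=u(\cdot-s)$ and (2.3) with $v=0$ gives
$$\|F(u)\|_{Y(I)}\lesssim\|u\|_{X(I)}^\alpha\|u\|_{W(I)}. \tag{3.1}$$

**Proposition 3.1.** *Let $\phi\in H$, $G\in Y(I)$, $t_0\in\mathbb R$, and*
$$u(t)=e^{-i(t-t_0)L}\phi-i\int_{t_0}^te^{-i(t-s)L}(1_IG)(s)\,ds .$$
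*Put $D=\|\phi\|_H+\|G\|_{Y(I)}$. Then, uniformly in $I$,*
$$[1_IG]_{(N_1+N_2)(\mathbb R)}\lesssim\|G\|_{Y(I)}, \tag{3.2}$$
$$\sup_t\|u(t)\|_H+[u]_{S(\mathbb R)}+\|u\|_{W(\mathbb R)}\lesssim D. \tag{3.3}$$
*Moreover, there is a sequence with $\|c_h\|_{\ell^2}\lesssim D$ such that*
$$\|Q_hu\|_{L^q_t\mathcal L^m}\lesssim h^{1/q-1/p}c_h,\qquad \gamma\le q\le\infty. \tag{3.4}$$

*Proof.* By exhaustion we may assume that $I$ is bounded. Extend $G$ by zero, and let $g(t)=\|G(t)\|_{\mathcal L^{k_2}}$. Then $G\in N_2$, so $u(t)\in H+L^2$ is well defined.

*The cutoff.* Let $0<s\le h$. On $I\cap(I+s)$ we measure $\delta_sG$ in $N_1$. The rest of $\delta_sG$ consists of two pieces. Up to sign and translation, each is the restriction of $G$ to an interval of length at most $h$. We measure these in $N_2$, where their norms are at most
$$h^{1/\ell_2}\|\mathcal M_hg\|_\infty=h^{1/2}\,h^{1/\rho}\|\mathcal M_hg\|_\infty .$$
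Lemma 2.1(i) now gives (3.2).

*Time regularity.* It suffices to treat the formula in which the integral starts at $-\infty$. Indeed, the two formulas differ by a linear solution, whose $H$ norm is bounded by (3.3) for the new formula with $\phi=0$.

The new formula commutes with time translation. Thus (2.1) gives
$$\omega_S(u,h)\lesssim\|\min(1,hL)\phi\|_2+\omega_{N_1+N_2}(G,h).$$
By (2.8) and (3.2), $[u]_{S(\mathbb R)}\lesssim D$.

*Space regularity.* Averaging the equation in time gives $hLA_hu=i\delta_hu-hA_hG$. Hence
$$Q_hu=Q_h(u-A_hu)+iR_h\delta_hu-hR_hA_hG. \tag{3.5}$$
Define
$$c_h=h^{-1/2}\omega_S(u,h)+\sum_{q\in\{\gamma,\infty\}}h^{1/\rho-1/q}\|\mathcal M_hg\|_q .$$
By Lemma 2.1(i), $\|c_h\|_{\ell^2}\lesssim D$.

Let $(q,r)$ be admissible with $q\in\{\gamma,\infty\}$, and let $r\le\tilde r\le m$. Both $u-A_hu$ and $\delta_hu$ are $O(\omega_S(u,h))$ in $L^q_t\mathcal L^r$. Also $\|A_hG(t)\|_{\mathcal L^{k_2}}\le\mathcal M_hg(t)$, and
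$$1-\frac d2\Big(\frac1{k_2}-\frac1r\Big)=\frac12+\frac1\rho-\frac1q .$$
Applying (2.7) to the three terms of (3.5) therefore gives
$$\|Q_hu\|_{L^q_t\mathcal L^{\tilde r}}\lesssim h^{\frac12-\frac d2(\frac1r-\frac1{\tilde r})}c_h .$$

With $q=\infty$ and $\tilde r=2$, this and (2.8) bound $\sup_t\|u(t)\|_H$. With $\tilde r=m$ the exponent equals $1/q-1/p$. This proves (3.4) for $q\in\{\gamma,\infty\}$, and Hölder's inequality gives the intermediate values. Finally, Lemma 2.1(ii) with $g_h(t)=\|Q_hu(t)\|_{\mathcal L^m}$ and $\nu=2$ bounds $u$ in $L^{p,2}_t\mathcal L^m$. ∎

We also need that, uniformly for $\phi$ in compact subsets of $H$,
$$\|e^{-itL}\phi\|_{W(I)}\to0\quad\text{as }|I|\to0\text{ or }\operatorname{dist}(0,I)\to\infty. \tag{3.6}$$
For fixed $h$, the set $\{\delta_se^{-itL}\phi:0\le s\le h\}$ is compact in $Z(\mathbb R)$. So each term of the seminorm tends to zero, and dominated convergence applies. The $L^{p,2}$ norm is absolutely continuous. Uniformity follows from (3.3).

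## 4. Local theory

This section applies also when $\mu=0$, and when $a$ is replaced by $0$, with the same $p$ and $m$.

**Proposition 4.1.**

*(a) Two solutions on $I$ that agree at one time coincide.*

*(b) There is $\eta_0>0$ with the following property. If $t_0\in I$, $\phi\in H$ and $\|e^{-i(t-t_0)L}\phi\|_{W(I)}\le\eta\le\eta_0$, there is a solution on $I$ with $u(t_0)=\phi$ and $\|u\|_{W(I)}\le2\eta$. For compact $I$, it depends continuously in $C(I;H)$ on such $\phi$.*

*(c) Every solution lies in $W(J)$ for compact $J\subset I$. If $\|u\|_{X(I)}\le A$, then*
$$\sup_I\|u(t)\|_H+\|u\|_{W(I)}\le C(A)\|u(t_0)\|_H .$$

*(d) For a maximal solution with lifespan $(T_-,T_+)$, the norm $\|u\|_{X([t_0,T_+))}$ is finite if and only if $T_+=\infty$ and $u$ scatters forward. The same holds backward in time.*

*(e) Energy is conserved.*

*Proof.* (a) Let $u(t_0)=v(t_0)$ and $w=u-v$. Choose $\chi\in C_c^\infty(\Omega)$ and a short interval $J\ni t_0$ on which $\|u-\chi\|_H+\|v-\chi\|_H<\varepsilon$. By (2.1) and (2.4), $w\in S(J)$. We have
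$$|F(u)-F(v)|\lesssim|x|^{-b}\big(|u-\chi|^\alpha+|v-\chi|^\alpha+|\chi|^\alpha\big)|w| .$$
Put the first two terms in $N_0$ and the last in $L^1_tL^2_x$. Then $\|w\|_{S(J)}\lesssim(\varepsilon^\alpha+C_\chi|J|)\|w\|_{S(J)}$. So $w=0$ near $t_0$, and (a) follows by connectedness.

(b) By (a) and exhaustion we may take $I$ compact. The set
$$\{u\in Z(I):\|u\|_{W(I)}\le2\eta\}$$
is complete in the metric of $Z(I)$. For small $\eta_0$, the Duhamel map preserves this set by (3.1), (3.3) and the inclusion $L^\infty(I;H)\subset Z(I)$. It is a contraction by (2.1) and (2.2). The fixed point is continuous in $H$, because (3.1) and (3.3) give
$$\|e^{it'L}u(t')-e^{itL}u(t)\|_H\lesssim\|u\|_{X([t,t'])}^\alpha\|u\|_{W(I)}. \tag{4.1}$$

Now let $\phi_n\to\phi$ in $H$, and put $w_n=u_n-u$ and $G_n=F(u_n)-F(u)$. Then
$$\|w_n\|_Z\lesssim|I|^{1/2}\|\phi_n-\phi\|_H+\eta^\alpha\|w_n\|_Z .$$
Hence $\varepsilon_n:=\|G_n\|_{N_1}\to0$. The modulus $\omega_{N_1}(G_n,h)$ is at most $2\varepsilon_n$, and also at most $C\eta^\alpha(\omega_Z(w_n,h)+\omega_Z(u,h))$. Therefore
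$$\omega_{N_1}(G_n,h)\lesssim\eta^\alpha\omega_Z(w_n,h)+\min\{\varepsilon_n,\omega_Z(u,h)\}.$$
Dominated convergence and (2.3) give $\|G_n\|_Y\lesssim\eta^\alpha\|w_n\|_W+o(1)$. By (3.3), $w_n\to0$ in $W(I)$ and in $C(I;H)$.

(c) By (a), (b) and (3.6), a compact $J$ splits into finitely many intervals $J_i$ with $u\in W(J_i)$. Applying Proposition 3.1 to each source $1_{J_i}F(u)$ and summing shows that $u\in W(J)$.

For the quantitative bound, split $J$ into $O(1+A^p)$ intervals on which the $X$ norm is small. On each of them, (3.1) and (3.3) bound $u$ in $W\cap L^\infty_tH$, and $F(u)$ in $Y$, by a constant times the $H$ norm of $u$ at any point of that interval. Iterate, sum the sources as before, and let $J$ exhaust $I$.

(d) If the norm is finite, (c) and (4.1) show that $e^{itL}u(t)$ converges as $t\to T_+$. Then $T_+=\infty$, since otherwise (b) and (3.6) would extend $u$. Conversely, if $u$ scatters forward, (3.3) and (3.6) give
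$$\|e^{-i(t-T)L}u(T)\|_{W([T,\infty))}\to0\quad\text{as }T\to\infty. \tag{4.2}$$
Now apply (a)–(c).

(e) We use a commutator argument in the manner of [5]. Let $[t_1,t_2]$ lie in the interior of a compact interval $J\subset I$. For small $h$, the function $u_h=A_hu$ is $C^1$ from $[t_1,t_2]$ to $H$. It satisfies $Lu_h=i\partial_tu_h-A_hF(u)$, and $\partial_tu_h=h^{-1}\delta_hu\in L^2$. Hence
$$\frac d{dt}E(u_h)=h^{-1}\operatorname{Re}\langle F(u_h)-A_hF(u),\delta_hu\rangle .$$
Compare both $F(u_h)$ and $A_hF(u)$ with $F(u)$, using (2.2). This yields
$$|E(u_h(t_2))-E(u_h(t_1))|\lesssim\|u\|_{X(J)}^\alpha\,h^{-1}\omega_S(u,h)^2 .$$
The right side tends to zero as $h\to0$, since $[u]_{S(J)}<\infty$ by (c), (3.1) and (3.3). ∎

In particular, if $\|u(t_0)\|_H$ is small, then $u$ is global and
$$\|u\|_{X(\mathbb R)}+\sup_t\|u(t)\|_H\lesssim\|u(t_0)\|_H. \tag{4.3}$$

### Local mass and virial identities

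Fix real $w,\zeta\in C_c^\infty(\{|x|<2\})$ with $0\le\zeta\le1$, and with $w=|x|^2$ and $\zeta=1$ on $\{|x|\le1\}$. Let $w_R=R^2w(\cdot/R)$, and set
$$\mathcal V_R(t)=2\operatorname{Im}\int\bar u\,\nabla w_R\cdot\nabla u\,dx,\qquad \mathfrak m_R(t)=\int\zeta(x/R)|u|^2dx,$$
$$\mathfrak e_R(t)=\int_{|x|\ge R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}+\frac{|u|^{\alpha+2}}{|x|^b}\Big)dx .$$

**Lemma 4.2.** *Every solution satisfies*
$$|\mathcal V_R|\lesssim R^2\|u\|_H^2,\qquad |\mathfrak m_R'|\lesssim\mathfrak e_R,\qquad \mathcal V_R'=8\big(\|u\|_H^2+\mu P(u)\big)+O(\mathfrak e_R).$$

*Proof.* The first bound follows from Hardy's inequality. Pairing the equation with $\zeta(x/R)u\in H$ gives $\mathfrak m_R'=2\operatorname{Im}\int\bar u\,\nabla[\zeta(x/R)]\cdot\nabla u$, which implies the second.

For the third, we claim that for real $\psi\in C_c^\infty(\Omega)$,
$$\begin{aligned}\frac d{dt}\,2\operatorname{Im}\int\bar u\,\nabla\psi\cdot\nabla u=\int\Big[&4\operatorname{Re}\sum_{j,k}\psi_{jk}\bar u_ju_k-(\Delta^2\psi)|u|^2+4a\frac{x\cdot\nabla\psi}{|x|^4}|u|^2\\&+\frac{\mu}{\alpha+2}\Big(2\alpha\Delta\psi+4b\frac{x\cdot\nabla\psi}{|x|^2}\Big)\frac{|u|^{\alpha+2}}{|x|^b}\Big].\end{aligned} \tag{4.4}$$
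The integrated form of (4.4) is stable under convergence in $C_tH$. By Proposition 4.1(b) and density, it suffices to prove it on a local existence interval $[0,T]$ with $u(0)=\phi\in C_c^\infty(\Omega)$.

In that case $f=L\phi+F(\phi)\in L^2$, and $u-\phi$ solves the linear equation with source $F(u)-F(\phi)+f$. For small $s$, (2.1) and (2.2) give $\|u-\phi\|_{S([0,s])}\lesssim s\|f\|_2$. The same estimates, applied to $\delta_su$, give $\|\delta_su\|_{S([s,T])}\lesssim s\|f\|_2$. Thus $\partial_tu\in L^\infty_tL^2_x$.

For a.e. $t$ we therefore have $u(t)\in L^m$ and $-\Delta u+F(u)\in L^2_{\rm loc}(\Omega)$. Suppose $u(t)\in L^r_{\rm loc}(\Omega)$ with $m\le r<2(\alpha+1)$. Elliptic regularity gives $u(t)\in W^{2,r/(\alpha+1)}_{\rm loc}(\Omega)$. Sobolev embedding then either gives all finite exponents or lowers $1/r$ by at least $2/d-\alpha/m>0$. After finitely many steps, $F(u(t))\in L^2_{\rm loc}(\Omega)$ and $u(t)\in H^2_{\rm loc}(\Omega)$.

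The functional on the left of (4.4) is Lipschitz in $t$, with derivative $2\operatorname{Re}\langle-i(2\nabla\psi\cdot\nabla+\Delta\psi)u,\partial_tu\rangle$ a.e. The regularity just obtained justifies substituting the equation and integrating by parts. This proves (4.4).

Take $\psi=w_R-w_\varepsilon$ in the integrated identity and let $\varepsilon\to0$. The terms containing $w_\varepsilon$ vanish by dominated convergence, so (4.4) holds for $\psi=w_R$. Since $d\alpha+2b=2(\alpha+2)$, the third assertion follows. ∎

## 5. Weak limits of solutions with large scattering norm

**Lemma 5.1.** *Let $u$ be a solution on a compact interval $J$, with $\|u\|_{X(J)}=1$ and $\sup_J\|u\|_H\le M$. There are $c=c(M)>0$ and $t_0,x_0,\lambda$, with $\lambda^2\in2^{\mathbb Z}$, such that $[t_0,t_0+c\lambda^2]\subset J$ and*
$$\lambda^{-2}\int_{x_0+\lambda[0,1]^d}|u(t,x)|^2dx\ge c\qquad\text{for }t\in[t_0,t_0+c\lambda^2].$$

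*Proof.* Constants may depend on $M$. By Proposition 4.1(c) and (3.1), the bound (3.4) holds on $J$ with $\|c_h\|_{\ell^2}\lesssim1$. Fix $\gamma<p_0<p<p_1<\infty$ and put
$$g_h(t)=1_J(t)\|Q_hu(t)\|_m,\qquad \beta_h=\max_{i=0,1}h^{1/p-1/p_i}\|g_h\|_{p_i}\lesssim c_h .$$
By Lemma 2.1(ii), $1\lesssim\sum_h\beta_h^p\lesssim\sup_h\beta_h^{p-2}$. So $\beta_h\gtrsim1$ for some $h$, and by scaling we may assume $h=1$.

Then $\|g_1\|_{p_i}\gtrsim1$ for some $i$, while $\|g_1\|_\gamma+\|g_1\|_\infty\lesssim1$. Hölder's inequality gives both $|J|\gtrsim1$ and $\|g_1\|_\infty\gtrsim1$. Choose $t_1\in J$ with $g_1(t_1)\gtrsim1$, and let $f=u(t_1)$. By (2.6),
$$1\lesssim\|Q_1f\|_m^m\lesssim\sum_j\|f\|_{L^2(C_j)}^m\le\|f\|_{2^*}^{2^*}\sup_j\|f\|_{L^2(C_j)}^{m-2^*}.$$
Thus $\|u(t_1)\|_{L^2(C_j)}\gtrsim1$ for some $j$. By (2.5), this persists on a subinterval of $J$ of length $\gtrsim1$. ∎

A *frame* is a sequence $(t_n,x_n,\lambda_n)$, with $\lambda_n^2\in2^{\mathbb Z}$, such that $y_n=x_n/\lambda_n$ satisfies one of the following:

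* $y_n=0$ for all $n$ (the frame is *centered*);
* $|y_n|\to\infty$ (the frame is *escaping*).

Given a frame and solutions $u_n$, write
$$\Gamma_nf(x)=\lambda_n^{-\frac{d-2}2}f\Big(\frac{x-x_n}{\lambda_n}\Big),\qquad \tilde u_n(t)=\Gamma_n^{-1}u_n(t_n+\lambda_n^2t),\qquad \tau_n=-\frac{t_n}{\lambda_n^2}.$$
Then $\tilde u_n$ solves (1.1) with $L$ and $F$ replaced by
$$L_n=-\Delta+a|x+y_n|^{-2},\qquad F_n(u)=\mu|x+y_n|^{-b}|u|^\alpha u .$$
This is a translate of (1.1), so all earlier estimates hold uniformly in $n$.

The *limit equation* of the frame is:

* (1.1), if the frame is centered;
* (1.1) with $a=0$, if the frame is escaping and $b=0$;
* $i\partial_tU=-\Delta U$, if the frame is escaping and $b>0$.

Let $L_\infty\in\{L,-\Delta\}$ be its linear operator. For $\chi\in C_c^\infty(\mathbb R^d)$,
$$\|e^{-itL_n}\chi-e^{-itL_\infty}\chi\|_{S(\mathbb R)}\to0. \tag{5.1}$$
Only the escaping case needs proof. By (2.1), the norm is $O(\||x+y_n|^{-2}e^{it\Delta}\chi\|_{N_0})$. Multiplication by $|x+y_n|^{-2}$ is uniformly bounded from $Z$ to $N_0$, and tends to zero on the dense subspace $C_c(\mathbb R^{1+d})$. This gives (5.1).

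The next result replaces both the nonlinear profile decomposition and the stability theory.

**Proposition 5.2.** *Let $u_n$ be solutions on $[0,T_n]$ with $\sup_{n,t}\|u_n(t)\|_H\le M$ and $\|u_n\|_{X([0,T_n])}\to\infty$. Along a subsequence there are a frame with $\tau_n\to\tau\in[-\infty,0]$, a time $\tau^*\in(0,\infty]$, and a solution $U$ of the limit equation on $I_*=[\tau,\tau^*)\cap\mathbb R$, such that*
$$\tilde u_n(s_n)\rightharpoonup U(s)\ \text{ in }\dot H^1\quad\text{whenever }\tau_n\le s_n\to s\in I_*, \tag{5.2}$$
$$\|U\|_{X(I_*\cap(-\infty,0])}<\infty,\qquad \|U\|_{X([0,\tau^*))}=\infty .$$

*Proof.* **Step 1: a limit for each concentration interval.** Let $T_n^0=0$. For $k\ge1$ and large $n$, choose $T_n^k$ with $\|u_n\|_{X([0,T_n^k])}^p=k$. Lemma 5.1 on $[T_n^{k-1},T_n^k]$ gives parameters $(t_n^k,x_n^k,\lambda_n^k)$ and intervals
$$B_n^k=[t_n^k,\,t_n^k+c(\lambda_n^k)^2]\subset[T_n^{k-1},T_n^k].$$
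We pass to a diagonal subsequence along which the countably many parameter ratios used below have finite or infinite limits. If $x_n^k/\lambda_n^k$ converges, we replace $x_n^k$ by $0$. This only translates the limit. We thus obtain a frame for each $k$.

Fix $k$, omit it from the notation, and put
$$\tau^*=\sup_j\lim_n\frac{T_n^j-t_n}{\lambda_n^2}\ge c .$$
For each $s<\tau^*$, the norms $\|\tilde u_n\|_{X([\tau_n,s])}$ are bounded. By Proposition 4.1(c), so are the $W$ norms.

By (2.5), Rellich's theorem and Arzelà–Ascoli, a subsequence of $\tilde u_n$ converges in $L^2_{\rm loc}(\mathbb R^d)$, locally uniformly on $I_*$, to a function $U$. (For this purpose extend $\tilde u_n$ as a constant to the left of $\tau_n$.) This gives (5.2).

The nonlinearities are bounded in $\mathcal L^{2_*}$ and converge locally in measure. So $U$ satisfies the limit equation in distributions, and hence in Duhamel form. By lower semicontinuity, $U\in W(I_*\cap(-\infty,s])$ for $s<\tau^*$. Then (4.1) shows that $U\in C(I_*;\dot H^1)$, so $U$ is a solution. Lemma 5.1 gives
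$$\|\nabla U(0)\|_2\ge c_1,\qquad \|U\|_{X((0,c))}\ge c_1, \tag{5.3}$$
with $c_1>0$ independent of $k$.

Let $v_n=e^{-itL}u_n(0)$. The same compactness argument gives $\tilde v_n\to V=e^{-itL_\infty}\phi$ for some $\phi=\phi^k\in\dot H^1$. By a further diagonal argument, these limits exist for all $k$ simultaneously.

**Step 2: $\|\nabla\phi^k\|_2\ge c_2>0$, uniformly in $k$.** If $\tau$ is finite, then $U(\tau)=V(\tau)$.

Suppose $\tau=-\infty$. By Proposition 4.1(d), $e^{itL_\infty}(U-V)(t)$ has a limit $f\in\dot H^1$ as $t\to-\infty$. We claim that $f=0$.

Let $G_n=1_{[\tau_n,0]}F_n(\tilde u_n)$, and fix $s>0$. By (3.1) and (3.2),
$$\|\delta_sG_n\|_{N_1+N_2}\le C(M,k,s).$$
Take $\chi\in C_c^\infty(\mathbb R^d)$, and put $z_n=e^{-itL_n}\chi$ and $z=e^{-itL_\infty}\chi$. For fixed $t<0$ and large $n$, Duhamel's formula gives
$$\langle\delta_s(\tilde u_n-\tilde v_n)(t),z_n(t)\rangle=-i\int_{-\infty}^t\langle\delta_sG_n(t'),z_n(t')\rangle\,dt' .$$
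By (2.5), the differences on the left are bounded in $L^2$, so they converge weakly in $L^2$. Using (5.1), we obtain
$$|\langle\delta_s(U-V)(t),z(t)\rangle|\le C(M,k,s)\,\|z\|_{(N_1^*\cap N_2^*)((-\infty,t])}.$$
As $t\to-\infty$ the right side tends to zero, because both time exponents are finite. The left side tends to $|\langle(1-e^{isL_\infty})f,\chi\rangle|$. Thus $e^{isL_\infty}f=f$ for all $s>0$. Hence $L_\infty f=0$, and $f=0$.

In both cases $\inf_t\|\nabla U(t)\|_2\lesssim\|\nabla\phi\|_2$. If $\|\nabla\phi\|_2$ were too small, (4.3) would contradict (5.3).

**Step 3: there are finitely many inequivalent frames.** Call frames $j$ and $k$ *equivalent* if
$$\frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}+\frac{|t_n^j-t_n^k|}{(\lambda_n^j)^2}+\frac{|x_n^j-x_n^k|}{\lambda_n^j}$$
is bounded. This is an equivalence relation. For inequivalent frames the quantity tends to infinity along our subsequence.

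By Step 2 and density, choose $\psi^k\in C_c^\infty(\Omega)$ with
$$\langle\psi^k,L_\infty^k\psi^k\rangle=1,\qquad |\langle\phi^k,L_\infty^k\psi^k\rangle|\ge c_3>0,$$
where $c_3$ is independent of $k$. Put $e_n^k=e^{it_n^kL}\Gamma_n^k\psi^k$. The functions $L_n^k\psi^k$ have fixed compact support and converge uniformly to $L_\infty^k\psi^k$. Therefore
$$\|e_n^k\|_H\to1,\qquad \lim_n|\langle u_n(0),e_n^k\rangle_H|\ge c_3. \tag{5.4}$$

We claim that $\langle e_n^j,e_n^k\rangle_H\to0$ for inequivalent $j,k$. First,
$$|\langle e_n^j,e_n^k\rangle_H|\le\|e_n^j\|_2\|Le_n^k\|_2\lesssim\lambda_n^j/\lambda_n^k .$$
By symmetry, we may therefore assume that the two scales are comparable. In the coordinates of frame $j$ we then have, for a fixed $R$,
$$|\langle e_n^j,e_n^k\rangle_H|\lesssim\|e^{-is_nL_n^j}\psi^j\|_{L^2(B(\xi_n,R))},\qquad s_n=\frac{t_n^k-t_n^j}{(\lambda_n^j)^2},\quad \xi_n=\frac{x_n^k-x_n^j}{\lambda_n^j},$$
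and $|s_n|+|\xi_n|\to\infty$. By (5.1) we may replace $L_n^j$ by $L_\infty^j$. The function $z=e^{-itL_\infty^j}\psi^j$ lies in $Z(\mathbb R)$, so
$$\int_{s_n}^{s_n+1}\|z(t)\|_{L^2(B(\xi_n,R))}^2\,dt\to0 .$$
Since $z$ is uniformly continuous in $L^2$, the claim follows.

By Bessel's inequality and (5.4), there are at most $M^2/c_3^2$ equivalence classes.

**Step 4: conclusion.** Some class is infinite. Fix a frame $k$ in it. For each $j$ in that class, the intervals $B_n^j$, written in frame $k$, converge to a nondegenerate bounded interval $B^j\subset[\tau,\tau^*]$. These limit intervals have disjoint interiors.

On the interior of $B^j$, the function $U^k$ is a translate and rescaling of $U^j|_{(0,c)}$. By (5.3), its $X$ norm there is at least $c_1$. Hence $\|U^k\|_{X(I_*)}=\infty$. Its norm on $I_*\cap(-\infty,0]$ is finite by Step 1. ∎

## 6. Proof of Theorems 1 and 2

### Coercivity

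When $\mu=1$, set $K_*=E_*=\infty$. In both cases let
$$\mathcal O=\{f\in H:E(f)<E_*,\ \|f\|_H^2<K_*\}.$$
When $\mu=-1$ we have $P(f)\le(\|f\|_H^2/K_*)^{\alpha/2}\|f\|_H^2$. Thus, for either sign,
$$\|f\|_H^2\le K_*\quad\Longrightarrow\quad E(f)\ge\tfrac{\alpha}{2(\alpha+2)}\|f\|_H^2. \tag{6.1}$$
In the focusing case this reads $\|f\|_H^2/K_*\le E(f)/E_*$. By continuity and energy conservation, a solution starting in $\mathcal O$ stays in $\mathcal O$ and is bounded in $H$. It also satisfies
$$\|u(t)\|_H^2+\mu P(u(t))\ge\delta\|u(t)\|_H^2, \tag{6.2}$$
where $\delta=1$ if $\mu=1$, and $\delta=1-(E(u)/E_*)^{\alpha/2}$ if $\mu=-1$.

We use the following known theorem, and only when $b=0$.

**Theorem F.** *Let $a=b=0$. Every datum in $\mathcal O$ generates a global solution that scatters in $\dot H^1$, if $\mu=1$ and $d\ge3$ [4, 25, 27], or if $\mu=-1$ and $d\ge4$ [6, 13].*

For the last sentence of Theorem 2, the same statement for $\mu=-1$ and $d=3$ is the hypothesis. For the radial assertion of Theorem 2, all solutions below are taken to be radial. This property is preserved by the flow, by uniqueness, and by centered limits.

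### A minimal solution

Let $\Lambda(e)$ be the supremum of $\|u\|_{X(I)}$ over all solutions $u:I\to\mathcal O$ with $E(u)\le e$. By Proposition 4.1, both theorems follow once we show that $\Lambda(e)<\infty$ for all $e<E_*$.

Suppose this fails. By (4.3) and (6.1),
$$E_c:=\sup\{e:\Lambda(e)<\infty\}\in(0,E_*).$$

**Lemma 6.1.** *Let $u_n:I_n\to\mathcal O$ be solutions with $0\in I_n$ and $\limsup E(u_n)\le E_c$. Suppose their $X$ norms on both $I_n\cap[0,\infty)$ and $I_n\cap(-\infty,0]$ tend to infinity. Then, along a subsequence, $\lambda_n^{(d-2)/2}u_n(0,\lambda_n\cdot)$ converges in $H$ for some $\lambda_n>0$. The limit lies in $\mathcal O$, has energy $E_c$, and generates a solution with infinite forward $X$ norm.*

*Proof.* Apply Proposition 5.2 forward in time. If $b>0$, the frame cannot be escaping, because linear solutions have finite $X$ norm. In the radial case it cannot be escaping either, because the bound $|f(x)|\lesssim|x|^{-(d-2)/2}\|\nabla f\|_2$ would force $U=0$. So we may assume that the frame is centered or that $b=0$.

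Let $E_\infty$ be the energy of the limit equation. For $s_n\to s$ as in (5.2), put
$$f_n=\Gamma_n\tilde u_n(s_n),\qquad r_n=f_n-\Gamma_nU(s).$$
Weak convergence and the Brezis–Lieb lemma [17] give
$$\|f_n\|_H^2=\|L_\infty^{1/2}U(s)\|_2^2+\|r_n\|_H^2+o(1),\qquad E(u_n)=E_\infty(U)+E(r_n)+o(1). \tag{6.3}$$
In the escaping case we also used $\||x+y_n|^{-1}U(s)\|_2\to0$, which follows from Hardy's inequality and density.

If $\mu=-1$, then $\limsup\|f_n\|_H^2\le K_*E_c/E_*<K_*$. Hence, for either sign, (6.1) applies to $r_n$ for large $n$. We obtain
$$\|L_\infty^{1/2}U(s)\|_2^2<K_*,\qquad E_\infty(U)+\tfrac{\alpha}{2(\alpha+2)}\limsup_n\|r_n\|_H^2\le E_c. \tag{6.4}$$

Suppose the frame is escaping, so that $b=0$. Translating test functions to infinity shows that $C_*$ is at least the corresponding constant for $a=0$. So $K_*$ and $E_*$ do not exceed their values for $a=0$. By (6.4), Theorem F and Proposition 4.1(a),(d), $U$ has finite $X$ norm. This is a contradiction.

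Thus the frame is centered, and $U$ solves (1.1) with values in $\mathcal O$. Its $X$ norm is infinite, so $E(U)\ge E_c$. By (6.4), $E(U)=E_c$ and the convergence in (5.2) is strong.

Suppose $\tau=-\infty$. Then $U$ scatters backward. By the backward version of (4.2), there is $s<0$ with
$$\|e^{-i(t-s)L}U(s)\|_{W((-\infty,s])}<\eta_0/2 .$$
Since $\tilde u_n(s)\to U(s)$ in $H$, Proposition 4.1(a),(b) bounds the $X$ norm of $\tilde u_n$ on times before $s$, uniformly in large $n$. As $\tau_n<s$, this contradicts the divergence of the backward norms of $u_n$.

Therefore $\tau$ is finite, and $\Gamma_n^{-1}u_n(0)=\tilde u_n(\tau_n)\to U(\tau)$ in $H$. ∎

By the definition of $E_c$, there are solutions on compact intervals, with values in $\mathcal O$, such that $\limsup E(u_n)\le E_c$ and the $X$ norms diverge. Translate time so that $0$ divides each norm equally. Lemma 6.1 then yields a forward-maximal solution $u:[0,T_+)\to\mathcal O$ with
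$$E(u)=E_c,\qquad \|u\|_{X([0,T_+))}=\infty .$$
For any $t_n\to T_+$, Lemma 6.1 also applies to $u(t_n+\cdot)$. So the orbit of $u$ is precompact modulo scaling. All its limit points have energy $E_c$, and hence are nonzero.

Choose $\lambda(t)$ so that the ball $\{|x|\le\lambda(t)\}$ carries half of $\int|\nabla u(t)|^2$. On a compact subset of $H\setminus\{0\}$, such radii are bounded above and away from zero. It follows that $\lambda$ is locally bounded on $[0,T_+)$, and that
$$\big\{\lambda(t)^{(d-2)/2}u(t,\lambda(t)\,\cdot):0\le t<T_+\big\}\ \text{ has compact closure in }H\setminus\{0\}. \tag{6.5}$$

### Rigidity

We combine the virial and local mass identities, in the spirit of [7, 11].

For each $f\in H$, Hardy's inequality and dominated convergence give $R^{-2}\int_{|x|\le2R}|f|^2\to0$ as $R\to\infty$. By (6.5), there is thus a function $\varepsilon(A)\to0$, as $A\to\infty$, such that
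$$\mathfrak e_R(t)+R^{-2}\mathfrak m_R(t)\le\varepsilon(A)\qquad\text{for }R\ge A\lambda(t). \tag{6.6}$$
By (6.2), (6.5) and Lemma 4.2, there are also $A_0,c>0$ such that
$$\mathcal V_R'(t)\ge c,\qquad \mathfrak m_R(t)\ge c\lambda(t)^2\qquad\text{for }R\ge A_0\lambda(t). \tag{6.7}$$

Let $\lambda^*(T)=\sup_{[0,T]}\lambda$. Integrate the first inequality in (6.7) with $R=A_0\lambda^*(T)$, and use $|\mathcal V_R|\lesssim R^2$. This gives
$$T\lesssim\lambda^*(T)^2\qquad\text{for }0<T<T_+. \tag{6.8}$$

*The function $\lambda$ is bounded.* Otherwise, choose $T_n$ with $\lambda(T_n)\ge\frac12\lambda^*(T_n)\to\infty$. Fix $A\ge A_0$ and let $R_n=A\lambda^*(T_n)$. By Lemma 4.2 and (6.6)–(6.8),
$$\tfrac c4\lambda^*(T_n)^2\le\mathfrak m_{R_n}(T_n)\le\mathfrak m_{R_n}(0)+C\varepsilon(A)T_n\le\big(A^2o(1)+C\varepsilon(A)\big)\lambda^*(T_n)^2 .$$
Letting $n\to\infty$ and then $A\to\infty$ gives a contradiction.

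So $\bar\lambda:=\sup\lambda<\infty$, and (6.8) gives $T_+<\infty$. By (3.6) and Proposition 4.1(b), the data in (6.5) have a common positive existence time. After rescaling, this says $T_+-t\gtrsim\lambda(t)^2$. Hence $\lambda(t)\to0$ as $t\to T_+$.

By (6.6), $\mathfrak m_R(t)\to0$ as $t\to T_+$ for every fixed $R$. Integrating $\mathfrak m_R'$ over $[0,T_+)$ with $R=A\bar\lambda$, we get
$$\int_{|x|\le A\bar\lambda}|u(0,x)|^2dx\le C\varepsilon(A)T_+ .$$
Letting $A\to\infty$ shows that $u(0)=0$. This contradicts $E(u)=E_c>0$.

Therefore $\Lambda(e)<\infty$ for all $e<E_*$, which proves Theorems 1 and 2. ∎

## References

The standard facts on Lorentz spaces and real interpolation used above can be found in [18, 19].

1. H. Bahouri, P. Gérard, High frequency approximation of solutions to critical nonlinear wave equations, *Amer. J. Math.* 121 (1999).
2. J.-M. Bouclet, H. Mizutani, Uniform resolvent and Strichartz estimates for Schrödinger equations with critical singularities, *Trans. Amer. Math. Soc.* 370 (2018); arXiv:1607.01187.
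3. J. Bourgain, Global wellposedness of defocusing critical nonlinear Schrödinger equation in the radial case, *J. Amer. Math. Soc.* 12 (1999).
4. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schrödinger equation in $\mathbb R^3$, *Ann. of Math.* 167 (2008).
5. P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, *Comm. Math. Phys.* 165 (1994).
6. B. Dodson, Global well-posedness and scattering for the focusing, cubic Schrödinger equation in dimension $d=4$, *Ann. Sci. Éc. Norm. Supér.* 52 (2019).
7. T. Duyckaerts, F. Merle, Dynamic of threshold solutions for energy-critical NLS, *Geom. Funct. Anal.* 18 (2009).
8. C. M. Guzmán, J. Murphy, Scattering for the non-radial energy-critical inhomogeneous NLS, arXiv:2101.04813.
9. R. Jang, J. An, J. Kim, The Cauchy problem for the energy-critical inhomogeneous nonlinear Schrödinger equation with inverse-square potential, arXiv:2107.09826.
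10. T. Kato, On nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987).
11. C. Kenig, F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case, *Invent. Math.* 166 (2006).
12. R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, The energy-critical NLS with inverse-square potential, *Discrete Contin. Dyn. Syst.* 37 (2017), 3831–3866.
13. R. Killip, M. Visan, The focusing energy-critical nonlinear Schrödinger equation in dimensions five and higher, *Amer. J. Math.* 132 (2010).
14. V. Liskevich, Z. Sobol, Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients, *Potential Anal.* 18 (2003).
15. X. Liu, Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential, arXiv:2612.07336.
16. X. Liu, T. Zhang, Bilinear Strichartz's type estimates in Besov spaces with application to inhomogeneous nonlinear biharmonic Schrödinger equation, *J. Differential Equations* 296 (2021).
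17. H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983).
18. J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.
19. R. O'Neil, Convolution operators and $L(p,q)$ spaces, *Duke Math. J.* 30 (1963).
20. C. Miao, J. Murphy, J. Zheng, Scattering for the non-radial inhomogeneous NLS, *Math. Res. Lett.* 28 (2021).
21. P. Milman, Yu. Semenov, Global heat kernel bounds via desingularizing weights, *J. Funct. Anal.* 212 (2004).
22. M. Nakamura, T. Wada, Modified Strichartz estimates with an application to the critical nonlinear Schrödinger equation, *Nonlinear Anal.* 130 (2016).
23. D. Park, Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schrödinger equation with non-radial data, arXiv:2410.12321.
24. H. Pecher, Solutions of semilinear Schrödinger equations in $H^s$, *Ann. Inst. H. Poincaré Phys. Théor.* 67 (1997).
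25. E. Ryckman, M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schrödinger equation in $\mathbb R^{1+4}$, *Amer. J. Math.* 129 (2007).
26. Q. Su, Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.
27. M. Visan, The defocusing energy-critical nonlinear Schrödinger equation in higher dimensions, *Duke Math. J.* 138 (2007).
28. B. Yang, L. Zhang, B. Liu, Global well-posedness and scattering for defocusing energy-critical inhomogeneous NLS in dimensions $d\ge3$, arXiv:2604.16856.
29. K. Yang, Scattering of the energy-critical NLS with inverse square potential, *J. Math. Anal. Appl.* 487 (2020).
30. K. Yang, Scattering of the focusing energy-critical NLS with inverse square potential in the radial case, *Commun. Pure Appl. Anal.* 20 (2021).
31. K. Yang, X. Zhang, Scattering of the focusing energy-critical NLS with inverse square potential, *Discrete Contin. Dyn. Syst.* 43 (2023), 2608–2636.
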